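\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\NN{{\cal N}}
\def\Var{\mathop{\rm Var}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title{All Bishop operators are cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that the Bishop operator $T_\alpha f(x)=xf(\{x+\alpha\})$ is cyclic on $L^p[0,1)$ for every irrational $\alpha$ and every $1\le p<\infty$. This settles a question raised by B\'ehani, who obtained cyclicity for a residual set of parameters. When the partial quotients of $\alpha$ grow slowly, for instance when they are bounded, we show that even the finite direct sums of copies of $T_\alpha$ are cyclic.
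\end{abstract}

\section{Introduction}

Functions are complex valued and are defined on $\T=\R/\Z$, which we identify with $[0,1)$. We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $|E|$ for the Lebesgue measure of a set $E$. The {\it density} of $E$ in an interval $I$ is $|E\cap I|/|I|$. Positive constants $c,C$ may change from line to line. For an irrational $\alpha$, the symbols $p_k/q_k$ denote its convergents, and
$$
b_k=q_{k+1}/q_k .
$$
Thus $b_k$ differs from a partial quotient of $\alpha$ by at most $1$.

Given a bounded operator $T$ on a Banach space $X$, let $[f]$ be the closed linear span of $\{T^nf:n\ge0\}$. The vector $f$ is {\it cyclic} if $[f]=X$, and $T$ is {\it cyclic} if it has such a vector. In the 1950s Bishop proposed the operators
$$
T_\alpha f(x)=x\,f(\{x+\alpha\})
$$
as candidates for operators all of whose non-zero vectors are cyclic. Davie \cite{dav} ruled this out for non-Liouville $\alpha$, and further parameters were treated in \cite{fla,cgmu}. Recently Gallardo-Guti\'errez and Monsalve L\'opez \cite{gm} for $p=2$, and Tcaciuc \cite{tca} for all $p$, found non-trivial hyperinvariant subspaces for every irrational $\alpha$.

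The opposite question is whether $T_\alpha$ has any cyclic vector at all. For rational $\alpha$ the cyclic vectors were characterized by Chalendar and Partington \cite[Section 5.4]{cp}, and they include the constant function; see \cite{beh}. B\'ehani \cite{beh} raised the question for irrational $\alpha$. He proved cyclicity for a residual set of parameters, and also whenever $q_{k+1}$ infinitely often exceeds a certain function of $q_k$. Ma \cite{ma} found an explicit, very rapidly growing, function with this property. These results say nothing about parameters such as the golden ratio. We remove all restrictions on $\alpha$.

\begin{theorem}\label{main}
Let $\alpha$ be irrational and $1\le p<\infty$. Then $T_\alpha$ is cyclic on $L^p[0,1)$, and its cyclic vectors form a dense $G_\delta$ set.
\end{theorem}

The arguments of \cite{beh,ma} solve an approximation problem for a rational parameter and transfer the solution by continuity. This needs very good rational approximations to $\alpha$, and we do not use it. Instead we prove two theorems by different methods.

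\begin{theorem}\label{fast}
Suppose that $\limsup b_k/\log q_k=\infty$. Then, for $1\le p<\infty$, the cyclic vectors of $T_\alpha$ form a dense $G_\delta$ subset of $L^p[0,1)$.
\end{theorem}

\begin{theorem}\label{slow}
Suppose that
\begin{equation}\label{small}
b_k\le \log q_k\,(\log\log q_k)^2\quad\text{for all large $k$}.
\end{equation}
Then, for $1\le p<\infty$, the direct sum of any finite number of copies of $T_\alpha$ on $L^p[0,1)$ has a dense $G_\delta$ set of cyclic vectors.
\end{theorem}

Condition (\ref{small}) holds for all badly approximable $\alpha$ and, by the Borel--Bernstein theorem \cite{khi}, for almost all $\alpha$.

The proof of Theorem~\ref{fast} is a non-unitary relative of the periodic approximation method for simple spectrum \cite{ks}. It ends with a passage from rational functions of $T_\alpha$ to polynomials, a theme studied in general in \cite{aag}.

Theorem~\ref{slow} is the heart of the paper. We look for a polynomial in $T_\alpha$ which almost annihilates a small perturbation of any bounded function, and yet maps some small function close to any prescribed one. A short block of denominators near $q$ achieves this only on a set whose measure may be as small as $1/\log q$. These measures turn out to have a divergent sum. The blocks can be combined thanks to a commutation property: the step functions used in one block commute exactly with the powers of $T_\alpha$ used in later blocks, when applied to functions vanishing near their jumps. Within a block we use Azuma's inequality for multiplicative systems \cite{azu}, Riesz products \cite{zyg}, and the unique neighbour property familiar from expander graphs \cite{hlw}.

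\section{Proof of main results}

We work with $T=eT_\alpha$. Put $\phi(x)=1+\log\{x\}$, so that $\int\phi=0$, and
$$
S_n(x)=\sum_{j=0}^{n-1}\phi(x+j\alpha),\qquad G_n(y)=S_n(y-n\alpha)=\sum_{j=1}^{n}\phi(y-j\alpha).
$$
Then $T^nf(x)=e^{S_n(x)}f(x+n\alpha)$, that is, $T^nf(y-n\alpha)=e^{G_n(y)}f(y)$. Since $\phi$ is majorized by continuous functions with arbitrarily small integral, the spectral radius of $T$ is at most $1$.

We use the following standard facts \cite{khi,her} without comment. We have $q_{k+2}\ge2q_k$ and $1/(2q_{k+1})<\|q_k\alpha\|<1/q_{k+1}$. The point $j\alpha$ is within $|j|/(q_kq_{k+1})$ of $jp_k/q_k$. Any $q_k$ consecutive points of an orbit cut $\T$ into arcs with lengths between $1/(2q_k)$ and $2/q_k$, and an interval $I$ contains $q_k|I|+O(1)$ of these points. Finally, the Denjoy--Koksma inequality states that
\begin{equation}\label{DK}
\Bigl|\sum_{j=0}^{q_k-1}F(x+j\alpha)-q_k\int F\Bigr|\le\Var F .
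\end{equation}

By Baire's theorem, an operator on a separable Banach space has a dense $G_\delta$ set of cyclic vectors provided that, for all $f,g$ from a dense set, there are vectors $f'$ arbitrarily close to $f$ with ${\rm dist}(g,[f'])$ arbitrarily small. This is what we shall verify.

\begin{lemma}\label{rec}
Let $q=q_k$, $l\le k$ and $\delta>0$. Let $x_1,\dots,x_t$ be consecutive points of an orbit with $\|x_j\|\ge\delta/q$. Then, with constants depending only on $\delta$,
$$
\sum_{j}\{x_j\}^{-2}=O(q(q+t)),\qquad
\sum_{j}\{x_j\}^{-1}=t\log q+O\Bigl((t+q)\log\frac{eq}{q_l}+q_l\log q_l\Bigr).
$$
The term $q_l\log q_l$ may be omitted if $q_l$ divides $t$.
\end{lemma}

\begin{proof}
Split the points into at most $1+t/q$ runs of length at most $q$. Each run is $1/(2q)$-separated. Hence it contributes $O(q^2)$ to the first sum, and its points in $(0,1/q_l)$ contribute $O(q\log(eq/q_l))$ to the second. By (\ref{DK}), the sum of $\min\{1/\{x\},q_l\}$ over $q_l$ consecutive points is $q_l\log q_l+O(q_l)$. Adding up gives the result.
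\end{proof}

\subsection{Proof of Theorem~\ref{fast}}

Here $k\to\infty$ along a sequence on which $b_k/\lambda\to\infty$, where $q=q_k$ and $\lambda=\log q$.

\begin{lemma}\label{one}
For any $f,g\in L^p$ and $\epsilon>0$ there is $v\in L^p$ such that both $f$ and $g$ are within $\epsilon$ of $[v]$.
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are continuous. Fix a small $\delta>0$ and put
$$
m=\sqrt{\lambda b_k},\quad \sigma^{-2}=\lambda mq^2,\quad I=[\delta/q,(1-\delta)/q],\quad v(y)=e^{-y^2/2\sigma^2}1_I(y).
$$
Since $m=o(b_k)$, the points $j\alpha$ with $0\le j\le mq$ are within $o(1/q)$ of $q^{-1}\Z$. Let $2\delta mq\le n\le(1-2\delta)mq$. Lemma~\ref{rec} with $l=k$ gives, uniformly on $I$,
$$
G_n''=o(\sigma^{-2}),\qquad G_n'=\lambda n+o(\lambda mq),\qquad G_{n+q}'-G_n'=(1+o(1))\lambda q .
$$
So the concave function $G_n(y)-y^2/2\sigma^2$ attains its maximum on $I$ at a point $y_n$ with $qy_n=n/(mq)+o(1)$, and $y_{n+q}-y_n=(1+o(1))/(mq)$. Put $x_n=y_n-n\alpha$. A positive multiple $v_n$ of $T^nv$ vanishes off $I-n\alpha$ and satisfies there
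$$
v_n(x)=\exp\bigl(-(1+o(1))(x-x_n)^2/2\sigma^2\bigr).
$$

The residue classes of $n$ modulo $q$ correspond bijectively to the components of $\T\setminus q^{-1}\Z$. The points $x_n$ of one class run through its component, except for end pieces of length $(2\delta+o(1))/q$. Their spacing is $(1+o(1))/(mq)$, which is $o(\sigma)$ because $\lambda=o(m)$. Also $\sigma=o(1/q)$. Therefore the Riemann sums
$$
\frac1{mq\sigma\sqrt{2\pi}}\sum_nf(x_n)v_n\in[v]
$$
are bounded by $C\|f\|_\infty$ and equal $f+o(1)$ uniformly on $\{x:\|qx\|\ge3\delta\}$. The same holds for $g$. Take $\delta$ small and then $k$ large.
\end{proof}

\begin{lemma}\label{div}
Let $|z|\ne1$. Then $(T-z)[v]$ is dense in $[v]$ for all $v$ in a dense $G_\delta$ subset of $L^p$.
\end{lemma}

\begin{proof}
Consider the $G_\delta$ set of those $v$ for which $\inf\|P(T)v\|_p=0$, the infimum being taken over polynomials with $P(z)=1$. For such $v$ we have $v-P(T)v\in(T-z)[v]$, so $(T-z)[v]$ is dense in $[v]$. If $|z|>1$, the polynomials $(\zeta/z)^n$ show that the set is all of $L^p$. So let $|z|<1$. It suffices to approximate a given $u\ne0$ by vectors for which the infimum is small.

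Fix $\delta>0$ and let $\|qx\|\ge\delta$. By Stirling's formula,
$$
\sum_{j=0}^{q-1}\phi(x+j/q)=\lambda\bigl(\{qx\}-\tfrac12\bigr)+O(1).
$$
Both $S_q(x)$ and $S_q(x+q\alpha)$ differ from this sum by $O(\lambda/b_k)=o(1)$. Let $u$ be continuous, and let $\chi:\T\to[0,1]$ be continuous and vanish near $0$. Put
$$
v(x)=\frac{u(x)\chi(qx)}{1+\frac12e^{S_q(x)}}.
$$
Then $(1+\frac12T^q)v(x)=u(x)\chi(qx)+o(1)$ uniformly. Moreover $|v|\le|u|$, and $v=o(1)$ where $\{qx\}\ge2/3$. By approximation, for every $u\neq0$ in $L^p$ there are therefore arbitrarily large $q$ and vectors $v$ with $\|v\|_p^p\le\frac34\|u\|_p^p$ and $(1+\frac12T^q)v$ arbitrarily close to $u$.

Iterating, we find an arbitrarily small $v$ and a finite product $F$ of polynomials $1+\frac12\zeta^q$ such that $|F(z)|\le2$ and $F(T)v$ is arbitrarily close to $u$. As $F$ has no zeros in the closed unit disc, the Taylor polynomials $P_N$ of $F(z)/F$ satisfy $P_N(z)\to1$ and $P_N(T)F(T)v\to F(z)v$. So the infimum for $F(T)v$ is at most $2\|v\|_p$.
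\end{proof}

Now let $f,g\in L^p$ and $\epsilon>0$. By Lemma~\ref{one} there are $v$ and polynomials $F,G$ with $\|F(T)v-f\|_p<\epsilon$ and $\|G(T)v-g\|_p<\epsilon$. Perturbing $F$, we may assume that it has no zeros on the unit circle. Perturbing $v$, we may assume that Lemma~\ref{div} applies to $v$ at every zero of $F$. Then $F(T)[v]$ is dense in $[v]$, so $f'=F(T)v$ satisfies $[f']=[v]\ni G(T)v$. This proves Theorem~\ref{fast}.

\subsection{Proof of Theorem~\ref{slow}}

Assume (\ref{small}). Let $K\ge200$ be a constant, let $\lambda$ be a large power of $2$, and put $L=K\log\lambda$. Note that $b_j\le\lambda^2$ whenever $\log q_j\le4\lambda$.

A set of consecutive integers $\{k',\dots,k\}$ is a {\it $\lambda$-block} if $\lambda\le\log q_{k'}$, $\log q_{k+1}\le2\lambda$, and in the sum
$$
M=b_{k'}+\dots+b_k
$$
the terms exceeding $M/L$ add up to at most $M/K$. In a block,
\begin{equation}\label{few}
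\text{any $t$ of the numbers $b_j$ add up to at most $(1/K+t/L)M$.}
\end{equation}
In particular, a block has at least $L/2$ elements and $M\ge L/2$. The {\it weight} of the block is
$$
m=\min\{b_{k'},\,b_k,\,\lambda/\log^2\lambda\}\ge1 .
$$
The next lemma is combinatorial and is proved in Appendix~\ref{selapp}.

\begin{lemma}\label{sel}
For every $K$ and all large $\lambda$ there are disjoint $\lambda$-blocks whose total weight is at least $c\lambda/(L\log L)$, where $c>0$ depends only on $K$.
\end{lemma}

For a finite set $\Gamma\subset\T$, a {\it $\Gamma$-step function} is one that is constant on each component of $\T\setminus\Gamma$. An operator has {\it type} $(\Gamma,\rho)$ if it is a finite sum $\sum T^n\chi_n$, where $n\ge0$, $\|n\alpha\|\le\rho$, and each $\chi_n$ is multiplication by a $\Gamma$-step function. Such an operator enlarges supports by at most $\rho$. If $A$ has type $(\Gamma,\rho)$ and $\|n\alpha\|\le\rho'$, then
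\begin{equation}\label{comm}
T^nAv=AT^nv\quad\text{whenever $v$ vanishes within distance $\rho'$ of $\Gamma$.}
\end{equation}
Indeed, a $\Gamma$-step function takes the same value at $x$ and at $x+n\alpha$ whenever $v(x+n\alpha)\ne0$.

The following proposition is proved in Section~\ref{blk}.

\begin{proposition}\label{block}
There is $K\ge200$ with the following property. Consider a $\lambda$-block $\{k',\dots,k\}$ of weight $m$, with $\lambda$ large, and put
$$
\rho=\lambda^3/q_{k'},\qquad \Gamma=\{j\alpha:|j|\le\lambda^{13}q_k\},\qquad \eta=\lambda^{-4}.
$$
Then there are a set $E$, two $\Gamma$-step functions $\psi,\omega$ with values in $[0,1]$, an operator $A$ of type $(\Gamma,\rho)$, and a finite sum $P=\sum c_nT^n$ with $c_n\ge0$, $n\ge0$ and $\|n\alpha\|\le\rho$, such that:
\begin{itemize}
\item[\rm(a)] if $|v|\le1$, then $Av=v$ off $E$, $|Av|\le\eta$ on $E$, and $\|PAv\|_\infty\le\eta$;
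\item[\rm(b)] $\psi=0$ off $E$, and $\|P\psi-\omega\|_\infty\le\eta$;
\item[\rm(c)] if $I$ is an interval with $|I|\ge\rho$, then $|E\cap I|\le\eta|I|$ and $\int_I\omega\ge cm\lambda^{-1}|I|$;
\item[\rm(d)] if a set $F$ has density at most $d$ in each component of $\T\setminus\Gamma$, then $\int P(\psi1_F)\le2d+\eta$.
\end{itemize}
\end{proposition}

Take the blocks of Lemma~\ref{sel} for all large $\lambda=2^t$ and list them in increasing order. The sum of the numbers $m/\lambda$ diverges, because $\sum1/(t\log t)=\infty$. Keep every second block, in such a way that the sum still diverges. Number the retained blocks by $i=1,2,\dots$, and attach this index to the objects of Proposition~\ref{block}.

We have $\lambda_i\le\lambda_{i+1}\le4\lambda_i$ and $\Gamma_i\subset\Gamma_{i+1}$. There are only $O(\lambda)$ denominators below $e^{2\lambda}$, so $\lambda_i\ge ci$ and
$$
\epsilon_i:=\sum_{j\ge i}\eta_j=O(i^{-3}).
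$$
Between two retained blocks lie at least $\frac K2\log\lambda_i$ indices. Hence $\rho_{i+1}\le\lambda_i^{-25}/q_{k_i}\le\rho_i/2$. The components of $\T\setminus\Gamma_i$ have length at least $\lambda_i^{-16}/q_{k_i}\ge\lambda_i^9\rho_{i+1}$.

Let $Z_i$ and $Z_i^+$ be the neighbourhoods of $\Gamma_i$ of radii $4\rho_{i+1}$ and $5\rho_{i+1}$. By the above and (c), the sets $Z_j^+$ with $j\ge i$ and $E_j$ with $j>i$ have density at most $\eta_j$ in each component of $\T\setminus\Gamma_i$.

Fix large $i_0<i_1$ and a Lipschitz function $g$ with $|g|\le1$. From now on all indices lie in $[i_0,i_1]$. Let $g_{i_1+1}$ be $0$ on $\bigcup Z_i$ and $g$ elsewhere, and let $u_{i_1+1}=0$. Define, by downward recursion,
$$
g_i=A_ig_{i+1},\qquad u_i=\psi_ig_{i+1}+A_i\bigl((1-\omega_i)u_{i+1}\bigr),\qquad P^{(i)}=P_i+\dots+P_{i_1}.
$$
By (a) and (b), $|g_i|\le1$ and $|u_i|\le2$. Outside the set ${\cal E}=\bigcup(E_i\cup Z_i^+)$, whose measure is at most $2\epsilon_{i_0}$, we have $g_{i_0}=g$ and $u_{i_0}=0$.

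Since $\sum_{j>i}\rho_j\le2\rho_{i+1}$, the functions $g_{i+1}$ and $u_{i+1}$ vanish within distance $2\rho_{i+1}$ of $\Gamma_i$. So by (\ref{comm}) we may move $P^{(i+1)}$ past $A_i$, $\psi_i$ and $1-\omega_i$. First,
$$
P^{(i)}g_i=P_iA_ig_{i+1}+A_iP^{(i+1)}g_{i+1},\quad\text{whence}\quad\|P^{(i)}g_i\|_\infty\le\epsilon_i .
$$
Next, the functions $v_i=P^{(i)}u_i$, with $v_{i_1+1}=0$, satisfy
\begin{align*}
v_i&=P_i(\psi_ig_{i+1})+\psi_iP^{(i+1)}g_{i+1}+P_iA_i\bigl((1-\omega_i)u_{i+1}\bigr)+A_i\bigl((1-\omega_i)v_{i+1}\bigr)\\
&=P_i(\psi_ig_{i+1})+A_i\bigl((1-\omega_i)v_{i+1}\bigr)+O(\epsilon_i).
\end{align*}
As $|P_i(\psi_ig_{i+1})|\le\omega_i+\eta_i$, we get $\|v_i\|_\infty\le(1+\eta_i)\max\{1,\|v_{i+1}\|_\infty\}+O(\epsilon_i)$. Hence $|v_i|\le2$ for all $i$, if $i_0$ is large.

Put $F_i=\bigcup_{j>i}E_j\cup\bigcup_{j\ge i}Z_j$. If $x\notin{\cal E}$ and $\|y-x\|\le\rho_i$, then $y\notin Z_j$ for $j<i$. So $g_{i+1}(y)=g(y)=g(x)+O(\rho_i)$ unless $y\in F_i$. Thus, off $\cal E$,
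$$
v_i=g\omega_i+(1-\omega_i)v_{i+1}+r_i,\qquad |r_i|\le2P_i(\psi_i1_{F_i})+O(\epsilon_i).
$$
By (d), the integral of $|r_i|$ over $\T\setminus{\cal E}$ is $O(\epsilon_i)$. Solving the recursion, we obtain
$$
\|v_{i_0}-g\|_1\le\int\prod_i(1-\omega_i)+O(1/i_0).
$$
The product $\prod_{j<i}(1-\omega_j)$ is constant on intervals of length at least $\rho_i$. By (c), the last integral is therefore at most $\prod(1-cm_i/\lambda_i)$, which tends to $0$ as $i_1\to\infty$.

Take $i_0$ large and then $i_1$ large, and put $P=P^{(i_0)}$. All the functions involved are bounded by $2$. We conclude that the four quantities
\begin{equation}\label{four}
\|g_{i_0}-g\|_p,\qquad\|Pg_{i_0}\|_p,\qquad\|u_{i_0}\|_p,\qquad\|Pu_{i_0}-g\|_p
\end{equation}
can be made arbitrarily small. The polynomial $P$ depends only on $i_0$ and $i_1$, so a single $P$ serves for any finite set of Lipschitz functions. Given Lipschitz $f$ and $g$, the vector $f'=f_{i_0}+u_{i_0}$ is close to $f$, and $Pf'$ is close to $g$. Doing this in each coordinate of the direct sum proves Theorem~\ref{slow}.

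\subsection{Proof of Theorem~\ref{main}}

If (\ref{small}) holds, apply Theorem~\ref{slow}. Otherwise $b_k/\log q_k$ is unbounded, and Theorem~\ref{fast} applies.

\section{Operators attached to a block}\label{blk}

This section contains the proof of Proposition~\ref{block}. Write
$$
q'=q_{k'},\quad Q'=q_{k'+1},\quad q_-=q_{k'+24},\quad q_+=q_{k-24},\quad q=q_k,\quad Q=q_{k+1},\quad H=\lambda M.
$$
Then $q_-\ge2^{12}q'$, $q_+\le2^{-12}q$ and $q_+/q_-\to\infty$. Implied constants are absolute, and $o(1)$ refers to $\lambda\to\infty$. Since $M\to\infty$, a factor $e^{O(\lambda)}$ is $e^{o(H)}$. The constants are chosen in this order: first $\theta$, in Lemma~\ref{piv}; then $\epsilon=\theta/100$; then a large $K$.

\subsection{An approximate transfer function}

Fix a smooth even function $\vartheta$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $k'\le j\le k+1$ define $\phi_j$ and $\tilde\phi_j$ by
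$$
\widehat\phi_j(\nu)=\vartheta(20\nu/q_j)\widehat\phi(\nu),\qquad\tilde\phi_j=\max\{\phi,\,1-\log4q_j\}.
$$
Thus $\phi_j$ is the convolution of $\phi$ with a smooth bump of width $1/q_j$. Since $\|\phi-\tilde\phi_j\|_1\le1/q_j$ and $\Var\tilde\phi_j=O(\lambda)$, we have
\begin{equation}\label{smooth}
\|\phi-\phi_j\|_1=O(\lambda/q_j),\qquad\Var\phi_j=O(\lambda).
\end{equation}
Let $u_j$ be the trigonometric polynomial of mean zero with $u_j(x+\alpha)-u_j(x)=\phi_j(x)$. Put $d_j=u_{j+1}-u_j$. Its spectrum lies in $q_j/40\le|\nu|\le q_{j+1}/20$. We claim that
\begin{equation}\label{dj}
\|d_j\|_\infty=O(\lambda b_j),\qquad\|u_j'\|_\infty=O(\lambda q_j).
\end{equation}

Indeed, let $u$ have mean zero and degree at most $q_j/20$, and let $F=u(\cdot+\alpha)-u$. The average of $u$ over a coset of $q_j^{-1}\Z$ vanishes. By Bernstein's inequality, its average over $q_j$ consecutive points of an orbit is at most $\|u'\|_\infty/q_{j+1}\le\frac12\|u\|_\infty$ in modulus. By (\ref{DK}) applied to $|F|$, the values of $u$ at these points differ by at most $q_j\|F\|_1+\Var F$. Hence $\|u\|_\infty\le2(q_j\|F\|_1+\Var F)$. Apply this to $d_j$, with $j+1$ in place of $j$, and to $u_j'$, for which $\Var\phi_j'=O(\lambda q_j)$ by Bernstein's inequality in $L^1$. This gives (\ref{dj}).

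Define
$$
h=H^{-1}(u_{k-24}-u_{k'+24})=H^{-1}\sum_{j=k'+24}^{k-25}d_j .
$$
Then $\|h\|_\infty=O(1)$. From (\ref{DK}), (\ref{smooth}) and (\ref{dj}) we get
\begin{equation}\label{AP}
h(x+t\alpha+s)=h(x)+o(1)\quad\text{for integers $|t|\le q_-$ and real $|s|\le4/q_+$.}
\end{equation}

Call $n$ {\it admissible} if $0\le n\le Q$ and $\|n\alpha\|\le3/q'$. For such $n$,
\begin{equation}\label{coc}
S_n(x)\le H\bigl(h(x+n\alpha)-h(x)+\epsilon\bigr).
\end{equation}
The reverse inequality, with $-\epsilon$ in place of $\epsilon$, holds if $\|x+j\alpha\|\ge1/(4q)$ for $0\le j<n$.

To see this, note that $\phi\le\tilde\phi_{k+1}$, with equality at the points just mentioned. By (\ref{DK}) and (\ref{smooth}), the corresponding sum of $\tilde\phi_{k+1}$ is $u_{k+1}(x+n\alpha)-u_{k+1}(x)+O(\lambda)$. Now $u_{k+1}-Hh$ is the sum of $u_{k'}$ and $49$ of the $d_j$. By (\ref{dj}) and (\ref{few}), these contribute $O(\lambda)$ and $O(H/K)$ respectively, which is less than $\epsilon H$ for large $K$.

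The distribution of $h$ is described by the next lemma, proved in Appendix~\ref{lacapp}. Put $J^\circ=\{k'+24,\dots,k-50\}$.

\begin{lemma}\label{lac}
{\rm(i)} If $J$ is a subset of the block and $b_j\le b$ for $j\in J$, then for $u>0$
$$
\Bigl|\Bigl\{x:\Bigl|\sum_{j\in J}d_j(x)\Bigr|>uH\Bigr\}\Bigr|\le2e^{-cu^2M/b}.
$$
{\rm(ii)} Let $J\subset J^\circ$. Let $\Phi$ be either $h$ or a function $z\mapsto h(y-z)+h(x+z)$. Then there is a probability density $\mu\le2^{\#J}$ on $\T$ with $\int\Phi\mu\ge cM^{-1}\sum_{j\in J}b_j$.
\end{lemma}

The terms with $b_j>M/L$ contribute $O(1/K)$ to $h$. So (i) gives $|\{|h|>\epsilon\}|\le2e^{-c\epsilon^2L}\le\lambda^{-10}$ for large $K$.

This estimate can be localized. If $|I|\ge1/q'$, the intervals $I+t\alpha$ with $0\le t<q'$ cover each point at most $3q'|I|$ times. Hence, by (\ref{AP}),
\begin{equation}\label{loc}
\text{the density of $\{|h|>u+\epsilon\}$ in $I$ is at most $3|\{|h|>u\}|$.}
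\end{equation}

\begin{lemma}\label{piv}
There is an absolute constant $\theta>0$ such that the following holds for large $K$ and $\lambda$. We have $\kappa:=\max h\ge10\theta$. There is an integer $R=O(\lambda)$ with $2^R\ge\lambda^2$ such that $|\{|h|>\kappa/5\}|\le2^{-10R}$ and, for all $x,y\in\T$,
$$
\bigl|\{z:\ \theta\le h(y-z)\le\kappa/5,\ \ h(y-z)+h(x+z)\ge2\theta\}\bigr|\ge4^{-R}.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lac}(ii) with $J=J^\circ$ bounds $\kappa$ from below by an absolute constant. Let $\epsilon_1$ be a small absolute constant. Let $J$ consist of the $R$ indices in $J^\circ$ with the largest $b_j$, where $R$ is minimal subject to $\sum_Jb_j\ge\epsilon_1M$. By (\ref{few}), for large $K$ this sum is at most $2\epsilon_1M$, and $R\ge\epsilon_1L/2$. In particular $2^R\ge\lambda^2$.

The terms of $h$ with index in $J$ or outside $J^\circ$ contribute $O(\epsilon_1)$, which is at most $\kappa/10$. The others have $b_j\le2\epsilon_1M/R$. By Lemma~\ref{lac}(i),
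$$
|\{|h|>\kappa/5\}|\le2e^{-cR/\epsilon_1}\le2^{-10R},
$$
once $\epsilon_1$ is small enough.

Let $\Phi(z)=h(y-z)+h(x+z)$. By Lemma~\ref{lac}(ii), $\int\Phi\mu\ge4\theta$ for some $\mu\le2^R$, where $\theta=c\epsilon_1\le\kappa/10$. Since $\Phi=O(1)$, we get $|\{\Phi\ge2\theta\}|\ge c\theta2^{-R}$. The involution $z\mapsto y-x-z$ interchanges the two summands of $\Phi$. So $h(y-z)\ge\theta$ on at least half of this set. Removing the points with $h(y-z)>\kappa/5$ leaves measure at least $4^{-R}$.
\end{proof}

Let $q^*$ be the first denominator exceeding $\lambda^{10}q$; thus $q^*\le\lambda^{12}q$. The arcs into which $\T$ is cut by the points $j\alpha$, $0\le j<q^*$, are called {\it cells}.

\subsection{The functions $\psi$ and $\omega$}

Start from a point where $h=\kappa$. Adding a suitable $t\alpha$ with $0\le t<q_-$, and then moving by at most $1/q$, we reach an odd multiple $y_0$ of $1/(2q)$ with $\|y_0-1/(2q')\|\le1/(8q')$. Put $V=\lfloor Q'/8\rfloor$. Then
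\begin{equation}\label{away}
\|y_0-j\alpha\|\ge\frac1{4q'}\ \ (1\le j\le V),\qquad
\|y_0+s-j\alpha\|\ge\frac1{4q}\ \ \Bigl(1\le j\le\frac Q8,\ 0\le s\le\frac1{8q}\Bigr).
\end{equation}
Let $Y$ be the set of points
$$
y=y_0+s-t\alpha,\qquad 0\le s\le1/(8q),\quad t=0,\dots,V.
$$
It is a union of $V+1$ disjoint intervals, and $h=\kappa+o(1)$ on $Y$ by (\ref{AP}).

Put $\delta=m/(200Q')$ and $\delta_n=\{-n\alpha\}$. Let $\NN$ be the set of integers $n$ with
$$
mq/400\le n\le mq/200,\qquad\delta_n\le\delta,\qquad h(y_0-n\alpha)\le3\epsilon .
$$
These are admissible. Counting in runs of length $q_+$, we see that at least $cm^2q/Q'$ integers satisfy the first two conditions. If one of them violates the third, then $h>2\epsilon$ within distance $1/(4Q)$ of $y_0-n\alpha$. These neighbourhoods are disjoint and lie in an interval of length $1/q'$. By (\ref{loc}) there are at most $6\lambda^{-10}Q/q'=o(q/Q')$ of them. Hence
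\begin{equation}\label{count}
\#\NN\ge cm^2q/Q'.
\end{equation}

Put $\lambda_1=\log q$, $\lambda_2=\log q'$ and $\tau(t)=\sum_{j=1}^t\{y_0-j\alpha\}^{-1}$. Apply Lemma~\ref{rec} with $q_l$ smaller than $q'$, respectively $q$, by a factor between $\lambda$ and $\lambda^3$. In view of (\ref{away}), this gives, for $n\in\NN$ and $y\in Y$,
\begin{align}
\tau(t)-\tau(t')&=\lambda_2(t-t')+O\bigl((q'+|t-t'|)\log\lambda\bigr),\label{tau}\\
G_n'(y)&=\lambda_1n+O(mq\log\lambda).\label{hor}
\end{align}
For $t'<t$ we also have, by Taylor's formula and the first estimate of Lemma~\ref{rec},
\begin{align}
&G_n(y_0+s-t\alpha)-G_n(y_0+s-t'\alpha)\notag\\
&\qquad=\sum_{j=t'+1}^t\bigl(\phi(y_0+s+\delta_n-j\alpha)-\phi(y_0+s-j\alpha)\bigr)\notag\\
&\qquad=\delta_n\bigl(\tau(t)-\tau(t')\bigr)+O\bigl(1+\delta(t-t')\bigr).\label{ver}
\end{align}
Here we used $s\le\delta\le1/(200q')$.

Introduce the scales, the coordinates on $Y$, and the centres
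$$
\sigma_1^2=\frac2{\lambda_1mq^2},\quad\sigma_2^2=\frac{8\lambda_2Q'^2}m,\quad
U(y)=\Bigl(\frac s{\sigma_1},\frac{\tau(t)}{\sigma_2}\Bigr),\quad\xi_n=(\lambda_1n\sigma_1,\ \delta_n\sigma_2).
$$
Since $m\le\lambda/\log^2\lambda$, we have $mq\sigma_1\log\lambda=O(1)$ and $\delta\sigma_2/\lambda=O(1)$. By (\ref{tau}), $|t-t'|\le q'+2|\tau(t)-\tau(t')|/\lambda$. So (\ref{hor}) and (\ref{ver}) give, for $y,y'\in Y$,
\begin{equation}\label{lin}
G_n(y)-G_n(y')=\langle\xi_n,U(y)-U(y')\rangle+O\bigl(1+|U(y)-U(y')|\bigr).
\end{equation}

Let $Y_n$ be the set of $y\in Y$ with $U(y)-\xi_n\in[-1,1]\times[0,1]$. The first coordinate of $\xi_n$ corresponds to $s\in[1/(200q),1/(100q)]$. The second corresponds to a value of $\tau$ at most $\lambda_2Q'/25$, whereas $\tau(V)\sim\lambda_2Q'/8$. Also $\sigma_1=o(1/q)$, $\sigma_2=o(\lambda Q')$ and $\sigma_2\ge q'\sqrt{\lambda m}$. By (\ref{tau}), the set $Y_n$ therefore consists of $t_n\ge c\sigma_2/\lambda$ intervals of length $2\sigma_1$, corresponding to consecutive values of $t$. Pick $y_n\in Y_n$.

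On each cell contained in $Y$, let $\psi$ be the value of $e^{-|U|^2/2}$ at the left end of the cell. Let $\psi=0$ elsewhere. Both $|U|^2$ and $G_n$ vary by $O(\lambda^{-8})$ on such a cell. Define
$$
c_n=c_*\exp\bigl(\tfrac12|U(y_n)|^2-G_n(y_n)\bigr),\qquad P_0=\sum_{n\in\NN}c_nT^n,
$$
where $c_*\le1$ is an absolute constant chosen below. By (\ref{lin}),
\begin{equation}\label{bump}
c_nT^n\psi(y-n\alpha)\le Cc_*e^{-|U(y)-\xi_n|^2/4}\ \text{ on $Y$},\qquad c_nT^n\psi(y-n\alpha)\ge cc_*\ \text{ on $Y_n$}.
\end{equation}

We show that these bumps hardly overlap. Fix $x$, and consider two distinct $n\in\NN$ with $x+n\alpha\in Y$. Let $\Delta$ denote the difference between the corresponding quantities. The integer $j=\Delta n+\Delta t$ satisfies $j\alpha=\Delta s$ in $\T$, with $|j|\le Q/8$ and $|\Delta s|\le1/(8q)$. Hence $q$ divides $j$.

If $j\ne0$, then $|\Delta s|\le|j|/(qQ)\le|j|\lambda_1\sigma_1^2/2$, while $|\Delta n|\ge3|j|/4$. So
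$$
|\Delta(U_1-\xi_1)|\ge q\lambda_1\sigma_1/4\ge1 .
$$
If $j=0$, then $\|\Delta t\,\alpha\|=|\Delta\delta_n|\le1/(200q')$ and $0<|\Delta t|\le Q'/8$. So $q'$ divides $\Delta t$, and
$$
|\Delta\delta_n|\ge\frac{|\Delta t|}{2q'Q'}\ge\frac{4\lambda_2|\Delta t|}{\sigma_2^2}.
$$
By (\ref{tau}), $|\Delta\tau|\le2\lambda_2|\Delta t|$. Hence $|\Delta U_2|\le|\Delta\xi_2|/2$, and $|\Delta(U_2-\xi_2)|\ge\sigma_2/(4Q')\ge1$.

Thus the points $U(x+n\alpha)-\xi_n$ are $1$-separated in the plane. By (\ref{bump}) we can choose $c_*$ so that $P_0\psi\le1$. Let $\omega$ be obtained from $P_0\psi$ by replacing each $e^{G_n}$ by its infimum on every cell. Then $\psi$ and $\omega$ are $\Gamma$-step functions, and
\begin{equation}\label{om}
0\le\omega\le P_0\psi\le1,\qquad P_0\psi-\omega=O(\lambda^{-8}).
\end{equation}

We have $t_n\ge cq'/\sqrt\lambda$, and there is a denominator $q_l$ between $t_n/\lambda^2$ and $t_n$. For it, $q_l\rho\to\infty$. So an interval $I$ with $|I|\ge\rho$ contains at least $ct_n|I|$ of the intervals that form $Y_n-n\alpha$. By (\ref{count}) and (\ref{bump}),
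\begin{equation}\label{gain}
\int_I\omega\ge c|I|\,\frac{m^2q}{Q'}\cdot\frac{\sigma_1\sigma_2}\lambda\ge c\,\frac m\lambda\,|I|.
\end{equation}

Finally, $|U|^2=O(\lambda m)=O(H/K)$ on $Y$, by (\ref{few}). The reverse form of (\ref{coc}) applies by (\ref{away}), and gives $G_n(y_n)\ge H(\kappa-4\epsilon-o(1))$. Therefore
\begin{equation}\label{coef}
\sum_{n\in\NN}c_n\le e^{H(5\epsilon-\kappa)}.
\end{equation}

\subsection{The operators $P$ and $A$}

By (\ref{coc}) and (\ref{coef}), if a bounded function vanishes where $h>3\epsilon$, then $P_0$ makes it small except where $h$ is very negative. To cancel what is left there, we add some terms to $P_0$.

Let $D=8^R$. We claim that there are $z_1,\dots,z_D\in\T$ such that, for the left end $x$ of every cell, some index $i$ satisfies
\begin{align}
&\theta\le h(y_0-z_i)\le\kappa/5,\qquad h(y_0-z_i)+h(x+z_i)\ge2\theta,\label{good}\\
&h(x+z_i-z_l)\ge-\kappa/5\quad\text{for all }l\ne i.\label{uniq}
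\end{align}
Choose the $z_i$ independently and uniformly, and fix $x$. By Lemma~\ref{piv} and Chernoff's bound, at least $2^{R-1}$ indices satisfy (\ref{good}), except with probability $\exp(-2^R/8)$.

If $2^{R-1}$ indices violate (\ref{uniq}), then the graph of offending pairs $(i,l)$ contains a forest with $2^{R-2}$ edges. The differences $z_i-z_l$ along the edges of a forest are independent and uniform. So this event has probability at most $(D^22^{-10R})^{2^{R-2}}\le2^{-2^R}$. Since $2^R\ge\lambda^2$ and there are $e^{O(\lambda)}$ cells, the claim follows.

For each $i$ choose $0\le n<q_+$ with $\|n\alpha-z_i\|\le2/q_+$. Then choose $0\le t<q'$ with $\|(n+t)\alpha\|\le2/q'$, and put $n_i=n+t$. By (\ref{AP}), the inequalities (\ref{good}) and (\ref{uniq}) remain true up to $o(1)$ when each $z_i$ is replaced by $n_i\alpha$ and $x$ by any point of its cell. Since $n_i<q/400$, the integers $n_i$ and $n-n_i$, for $n\in\NN$, are admissible.

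Let $B$ be the union of the cells that meet $\{h\le-\kappa/2\}$. Assign to each of these cells an index $i$ as above. This splits $B$ into sets $B_i$, and we retain only the indices with $B_i\ne\emptyset$. By (\ref{uniq}),
\begin{equation}\label{disj}
(B_i+n_i\alpha)\cap(B+n_l\alpha)=\emptyset\quad\text{for }l\ne i.
\end{equation}
Let $E$ be the union of all the sets $B+n_i\alpha$ and of the cells that meet $\{h>3\epsilon\}$. By (\ref{loc}), its density in any interval of length at least $\rho$ is at most $3\lambda^{-10}+3D2^{-10R}\le\eta$. Together with (\ref{gain}), this proves (c).

Put $X_i=h(y_0-z_i)$ and $a_i=e^{H(X_i-\kappa-2\epsilon)}$, and define
$$
P_*=\sum_ia_iT^{n_i},\qquad P=P_0+P_*,\qquad W=-\sum_ia_i^{-1}1_{B_i+n_i\alpha}\sum_{n\in\NN}c_nT^{n-n_i}.
$$
By (\ref{coc}) and (\ref{AP}), $P_*\psi\le De^{-H(\epsilon-o(1))}\le\eta/2$. Since $Y\subset E$, this and (\ref{om}) prove (b).

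Next,
$$
\int P_0(\psi1_F)=\int_F\psi\sum_{n\in\NN}c_ne^{G_n}.
$$
The integrand varies by a factor of at most $2$ on each cell, and its integral over $\T$ is $\int P_0\psi\le1$. Together with the bound for $P_*\psi$, this proves (d).

It remains to construct $A$. By (\ref{disj}), only the $i$th term of $P_*$ contributes to $P_*Wv$ on $B_i$. Hence
\begin{equation}\label{cancel}
P_*Wv=-P_0v\quad\text{on $B$, for every $v$.}
\end{equation}
Put $\|v\|_h=\|e^{Hh}v\|_\infty$. By (\ref{coc}), $\|T^nv\|_h\le e^{\epsilon H}\|v\|_h$ for admissible $n$. So (\ref{coef}) gives
$$
e^{Hh}|Wv|\le e^{H(8\epsilon-X_i)}\|v\|_h\quad\text{on }B_i+n_i\alpha .
$$
On this set $X_i+h\ge2\theta-o(1)$, and $X_i\ge\theta$. Consequently
\begin{equation}\label{W}
\|Wv\|_h\le e^{-\theta H/2}\|v\|_h,\qquad\|Wv\|_\infty\le e^{-\theta H}\|v\|_h .
\end{equation}

For a large absolute constant $r$, define
$$
A=(1+W+\dots+W^r)\,1_{\T\setminus E}.
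$$
All the jumps that occur are ends of cells translated by $j\alpha$ with $|j|=O(Q)$. So $A$ has type $(\Gamma,\rho)$.

Let $|v|\le1$ and $w=1_{\T\setminus E}\,v$. Then $\|w\|_h\le e^{3\epsilon H}$. The range of $W$ consists of functions supported in $E$. So $Av=v$ off $E$, and (\ref{W}) gives
$$
|Av|\le2e^{H(3\epsilon-\theta)}\le\eta\ \text{ on $E$},\qquad\|Av\|_h\le2e^{3\epsilon H}.
$$
The coefficients of $P$ add up to at most $e^{H(o(1)-4\kappa/5)}$. Off $B$ we have $h>-\kappa/2$, and so
$$
|PAv|\le e^{H(\kappa/2-4\kappa/5+4\epsilon+o(1))}\le\eta .
$$
On $B$ we have $P_*w=0$, because $w$ vanishes on every $B+n_i\alpha$. By (\ref{cancel}) the sum defining $PAv$ telescopes there, and
$$
|PAv|=|P_0W^rw|\le e^{H(\|h\|_\infty+4\epsilon-r\theta/2)}\le\eta
$$
for large $r$. This proves (a) and completes the proof of Proposition~\ref{block}.

\section{Concluding Remarks}

\noindent{\bf 1.} On $L^2$ the adjoint $T_\alpha^*$ is unitarily equivalent to $T_{-\alpha}$, so it is cyclic as well. Under (\ref{small}), however, no non-zero bounded operator $X$ satisfies $XT_\alpha=T_\alpha^*X$. Indeed, $P$ has real coefficients, so $\langle XPf_{i_0},u_{i_0}\rangle=\langle Xf_{i_0},Pu_{i_0}\rangle$. By (\ref{four}), this gives $\langle Xf,g\rangle=0$ in the limit.

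\medskip

\noindent{\bf 2.} B\'ehani \cite{beh} showed that $T_\alpha$ is not supercyclic. He left open whether another bounded weight $w$ can make $Sf(x)=w(x)f(x+\alpha)$ hypercyclic. For $\alpha\notin\Z$ such an operator is never even supercyclic.

Indeed, if $f$ were a supercyclic vector, then $w$ and $f$ would be non-zero almost everywhere. For $g=cS^nf$ with $c\neq0$, the ratio $Sg/g$ is a translate of $Sf/f$. By convergence in measure, $Sg/g$ would then have the same distribution for every $g$ without zeros. This fails for $g=1$ and $g=1+N1_F$, where $|F|>0$, $F\cap(F-\alpha)=\emptyset$ and $N$ is large.

\medskip

\noindent{\bf 3.} Our cyclic vectors come from Baire's theorem and are not explicit. Also, the proof of Theorem~\ref{fast} gives nothing for direct sums. Two questions therefore remain.

\begin{problem}
Is the constant function cyclic for every $T_\alpha$? Is $T_\alpha\oplus T_\alpha$ cyclic for every irrational $\alpha$?
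\end{problem}

\section{Appendices}

\subsection{Lacunary estimates}\label{lacapp}

\begin{proof}[Proof of Lemma~\ref{lac}]
(i) Suppose first that $J$ lies in one residue class modulo $7$. The spectra of the $d_j$ are then so far apart that every non-empty product of distinct $d_j$ has mean zero. For real $s$ and $\beta_j=\|d_j\|_\infty$ we have $e^{sd_j}\le\cosh s\beta_j+d_j\beta_j^{-1}\sinh s\beta_j$. Hence
$$
\int\exp\Bigl(s\sum_Jd_j\Bigr)\le\exp\Bigl(\tfrac12s^2\sum_J\beta_j^2\Bigr)\le\exp(Cs^2\lambda^2bM).
$$
By H\"older's inequality the last bound holds for arbitrary $J$, with a larger $C$. Now apply Markov's inequality and optimize over $s$.

(ii) Integration by parts gives $\widehat\phi(\nu)=(i\log\nu+O(1))/(2\pi\nu)$ for $\nu\ge1$. Moreover
$$
\widehat h(\nu)=\bigl(\vartheta(20\nu/q_+)-\vartheta(20\nu/q_-)\bigr)\frac{\widehat\phi(\nu)}{H(e^{2\pi i\nu\alpha}-1)} .
$$
Hence $|\widehat\Phi(\nu)|\le C/(M|\nu|\,\|\nu\alpha\|)$ for all $\nu\neq0$, and $\widehat\Phi(0)=0$.

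If $j\in J^\circ$ and $\nu\in\{q_j,2q_j\}$, then $\widehat h(\nu)=(1+o(1))\gamma_\nu$, where $\gamma_\nu$ is real and $|\gamma_\nu|\ge cb_j/M$. For $\Phi(z)=h(y-z)+h(x+z)$ it follows that
$$
|\widehat\Phi(\nu)|=|\gamma_\nu|\bigl(|1+e^{2\pi i\nu(x+y)}|+o(1)\bigr).
$$
For $|\zeta|=1$, at least one of $|1+\zeta|$ and $|1+\zeta^2|$ is $\ge1$. So, for either choice of $\Phi$, there is $\nu_j\in\{q_j,2q_j\}$ with $|\widehat\Phi(\nu_j)|\ge cb_j/M$.

Let $\ell$ be a large absolute constant. Let $J'$ be the part of $J$ in that residue class modulo $\ell$ which carries the largest share of $\sum_Jb_j$. Consider the Riesz product
$$
\mu(z)=\prod_{j\in J'}\bigl(1+\cos(2\pi\nu_jz+\theta_j)\bigr).
$$
It is a probability density bounded by $2^{\#J}$. Choose the phases $\theta_j$ so that the terms of first order contribute $\sum_{J'}|\widehat\Phi(\nu_j)|$ to $\int\Phi\mu$.

Every other non-zero frequency of $\mu$ has the form $\nu=\pm\nu_j\pm\dots\pm\nu_i$, with largest index $j$ and smallest index $i<j$. Then $|\nu|\ge q_j/2$ and $\|\nu\alpha\|\ge1/(4q_{i+1})$, so $|\widehat\Phi(\nu)|\le C2^{-(j-i)/2}/M$. For given $i$ and $j$, the moduli of the corresponding coefficients of $\mu$ add up to at most $2^{(j-i)/\ell}$. Summing over $i\le j-\ell$ gives $C2^{-\ell/2}/M$. For large $\ell$ this is at most $\frac12|\widehat\Phi(\nu_j)|$, and (ii) follows.
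\end{proof}

\subsection{Selection of blocks}\label{selapp}

A {\it string} is a set of consecutive indices from $\{j:\lambda\le\log q_j,\ \log q_{j+1}\le2\lambda\}$. Its {\it mass} is the sum of its $b_j$. We first treat strings without large terms.

\begin{lemma}\label{string}
Let $a\ge3$. Consider a string of mass at least $5La$ in which all $b_j\le a$. For some $a'\le a$, it contains at least $ca/(a'\log a)$ disjoint blocks whose first and last terms are both at least $a'$.
\end{lemma}

\begin{proof}
We proceed in stages $t=0,1,\dots$. At stage $t$ there are $s_t$ strings, with $s_0=1$, and all their terms are at most $a_t=3^{-t}a$. Call an index {\it tall} if $b_j>a_t/3$.

In each string, mark the first tall index. Starting from it, delete the longest run of mass less than $La_t$. Then mark the next tall index and continue. Let $N_t$ be the total number of marks. What remains is the input for stage $t+1$, and $s_{t+1}\le s_t+N_t$.

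Two consecutive marks in a string are the ends of a string of mass at least $La_t$, and this string is a block. So stage $t$ gives at least $(N_t-s_t)/2$ disjoint blocks whose end terms exceed $a_t/3$.

Since all $b_j>1$, nothing is left after $O(\log a)$ stages. Hence $\sum N_tLa_t\ge5La$, that is, $\sum3^{-t}N_t\ge5$. From $s_t\le1+N_0+\dots+N_{t-1}$ we obtain
$$
\sum3^{-t}(N_t-s_t)\ge\tfrac12\sum3^{-t}N_t-\tfrac32\ge1 .
$$
So $N_t-s_t\ge c3^t/\log a$ for some $t$, and we take $a'=a_t/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sel}]
Sums are over all $j$ with $\lambda\le\log q_j$ and $\log q_{j+1}\le2\lambda$. For these, $b_j\le\lambda\log^3\lambda$. Put $\Sigma(u)=\sum\min\{b_j,u\}$, so that $\Sigma(L)\ge\sum\log b_j\ge\lambda/2$.

Let $\delta=1/(80K)$. Let $i\ge0$ be minimal with $\Sigma(L^{3i+4})\le(1+\delta)\Sigma(L^{3i+1})$, and put $a=L^{3i+2}$ and $\Sigma=\Sigma(L^2a)$. Then
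\begin{equation}\label{Sig}
\Sigma\ge(1+\delta)^i\lambda/2,\qquad a\le\lambda\log^8\lambda .
\end{equation}
If $a>\sqrt\lambda$, then $i\ge c\log\lambda/\log L$, so $\Sigma\ge\lambda\log^{20}\lambda$. In all cases $\Sigma/(La)\to\infty$.

Represent the indices by adjacent intervals of lengths $\min\{b_j,L^2a\}$, filling $[0,\Sigma]$. Call an index {\it big} if $b_j\ge a$. The intervals of the big indices have total length at most $2(\Sigma-\Sigma(a/L))\le2\delta\Sigma$. Cut $[0,\Sigma]$ into segments of length $20La$. In at least $\Sigma/(80La)$ of them, the big intervals occupy a length of at most $La/K$.

Consider such a segment. The indices whose intervals lie inside it form a string of mass at least $18La$, and none of their terms has been truncated. There are two cases.

If the substring from the first big index to the last one has mass $M\ge La$, then it is a block. Indeed, its terms exceeding $M/L$ are big, and add up to at most $La/K\le M/K$. Its end terms are at least $a$.

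Otherwise there is a substring of mass at least $5La$ without big indices, and Lemma~\ref{string} applies to it.

In both cases the segment gives disjoint blocks of total weight at least
$$
\frac{ca}{\log a}\,\min\Bigl\{1,\frac\lambda{a\log^2\lambda}\Bigr\}.
$$
If $a\le\sqrt\lambda$, the minimum equals $1$. Since $\log a\le3(i+1)\log L$, the total weight over all segments is then at least $c\Sigma/(L\log a)\ge c\lambda/(L\log L)$, by (\ref{Sig}). If $a>\sqrt\lambda$, the minimum is at least $\log^{-10}\lambda$, and the same bound follows from $\Sigma\ge\lambda\log^{20}\lambda$.
\end{proof}

\end{document}
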